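# A numerical criterion for virtually symplectic classes on a product of two curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a product of two closed surfaces of genus at least two, with canonical class $K$. A conjecture of T.-J. Li predicts that every class $e\in H^2(X,\mathbb R)$ with $e^2>0$ and $K\cdot e\ne0$ contains a symplectic form. We prove that $K\cdot e\neq 0$ is indeed the only constraint on the areas of the two factors. We then show that two explicit ratios of intersection numbers decide whether $e$ is represented, on a finite cover, by a symplectic form which is positive on the fibres of a projection. The admissible ratios fill an open convex subset of the plane, independent of the genera. As a consequence, Li's conjecture holds on finite covers for all classes whose ratios avoid a bounded region of area less than $1/3$. The conjecture itself is not settled.

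## 0. Introduction

This paper is concerned with the cohomology classes of symplectic forms on a product $X=S\times F$ of closed oriented connected surfaces of genus at least $2$. Symplectic forms are required to induce the product orientation. Put $\kappa_S=2g(S)-2$ and $\kappa_F=2g(F)-2$. For $e\in H^2(X,\mathbb R)$, let $a$ and $b$ be the integrals of $e$ over $S\times\{\mathrm{pt}\}$ and $\{\mathrm{pt}\}\times F$. The canonical class satisfies $K\cdot e=\kappa_Fa+\kappa_Sb$. When $b>0$ we set
$$x(e)=\frac{\kappa_F\,a}{\kappa_S\,b},\qquad y(e)=\frac{\kappa_F\,e^2}{2\kappa_S\,b^2}.$$
The conditions $K\cdot e>0$ and $e^2>0$ then read $x>-1$ and $y>0$.

We call a symplectic form *fibred* if it is positive on every fibre $\{s\}\times F$. A class is *virtually fibred* if its pull-back to a product $S'\times F'$ of finite unramified covers contains a fibred form. Our main result says that this property is numerical.

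**0.1. Main Theorem.** *There is a convex non-increasing function $\rho:\,]-1,+\infty[\,\to[0,1]$, independent of $S$ and $F$, such that a class $e$ with $b>0$ is virtually fibred if and only if*
$$x(e)>-1\quad\text{and}\quad y(e)>\rho(x(e)).$$
*Moreover $\rho(x)\le x^2$, and there is an absolute constant $c_0\in\,]0,1]$ such that $\rho(x)=0$ for $x>-c_0$.*

The background is a question of Li and Usher [LU06], known as Li's symplectic cone conjecture ([Li08], [DL10, Conjecture 1.1]). For a minimal Kähler surface of general type with $p_g>0$, it predicts that the symplectic classes are exactly those with $e^2>0$ and $K\cdot e\ne0$. Seiberg–Witten theory shows that these conditions are necessary ([Tau95]; see [DL10, §1]).

The symplectic cone is known when $b^+=1$ [LL01], for torus bundles over the torus [Gei92], for minimal Kähler surfaces of Kodaira dimension zero [Li08], and for products with a torus factor ([FV12], [DL10]). Further elliptic surfaces are studied in [DL25]. For surfaces of general type, Li and Usher obtained classes beyond the Kähler cone by inflating along negative curves.

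On a product of curves, a form taming the complex structure has $a>0$ and $b>0$, whereas the conjecture allows areas of opposite signs. The flat bundles of Kotschick and Morita ([KM05], [KM07]) implicitly give forms with $a<0<b$, for a base of large and unspecified genus. They are the source of the constant $c_0$.

To state the consequences of 0.1 symmetrically, we may assume $K\cdot e>0$, after changing the sign of $e$.

**0.2. Corollary.** *Let $e^2>0$ and $K\cdot e>0$, and let $m\le M$ be the two numbers $\kappa_Fa$, $\kappa_Sb$. Then $e$ becomes symplectic on a finite cover of $X$ in each of the following cases:*

(i) *$m>-c_0M$, in particular whenever $a\ge0$ and $b\ge 0$;*

(ii) *$K^2\,e^2>4m^2$.*

No genericity or rationality assumption is made on $e$. The next result needs no covering. It solves completely the part of the conjecture which concerns the two areas.

**0.3. Theorem.** *There is a symplectic form on $S\times F$ with prescribed areas $(a,b)\in\mathbb R^2$ if and only if $\kappa_Fa+\kappa_Sb\ne0$. If $a\le0<b$ and $\kappa_Fa+\kappa_Sb>0$, then for every $\varepsilon>0$ the form can be chosen fibred, with*
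$$e^2<2a^2\kappa_F/\kappa_S+\varepsilon .$$

These results fall short of Li's conjecture in two ways. Corollary 0.2 requires a finite cover, and the region $-1<x\le-c_0$, $0<y\le x^2$ is left undecided.

Let us outline the method. To approach the wall $K\cdot e=0$, we concentrate the area of the fibres along the graph of an orientation-reversing diffeomorphism and along a second graph disjoint from it (Section 2). This produces only very special classes. In Section 3 we show that, on finite covers, the component of $e$ in $H^1(S)\otimes H^1(F)$ matters only through a bivector in $\Lambda^2H^1(F)$. In Section 4, fibre sums give convexity and show that only the trace of this bivector is relevant.

## 1. Fibred forms and their invariants

Surfaces are closed, connected and oriented, coverings are finite and unramified, and cohomology has real coefficients. The fibre $F$ always has genus at least $2$. In auxiliary constructions the base may be a torus.

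Let $\omega_S,\omega_F$ be area forms of total area $1$, with classes $\sigma_S,\sigma_F$, and put $V=H^1(F)$. Every class decomposes as
$$e=a\,\sigma_S+b\,\sigma_F+\beta,\qquad \beta=\sum_i\xi_i\otimes u_i\in H^1(S)\otimes V.$$
Writing a dot for the intersection pairings, we define
$$B(e)=\tfrac12\sum_{i,j}(\xi_i\cdot\xi_j)\,u_i\wedge u_j\in\Lambda^2V.$$
If $\beta$ is viewed as a linear map $V^*\to H^1(S)$, then $B(e)$ is the pull-back of the intersection form. Let $\operatorname{tr}:\Lambda^2V\to\mathbb R$ be the linear form with $\operatorname{tr}(u\wedge v)=-u\cdot v$. Then
$$e^2=2\bigl(ab+\operatorname{tr}B(e)\bigr).\tag{1.1}$$

A covering of $S$ of degree $n$ multiplies $a$, $B$, $\kappa_S$ and $e^2$ by $n$ and fixes $b$. A covering of $F$ of degree $n$ multiplies $b$, $\kappa_F$ and $e^2$ by $n$ and fixes $a$. Hence $x$ and $y$ are unchanged by coverings. They are also unchanged by positive rescaling of $e$.

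**1.2. Definition.** *A closed $2$-form $\omega$ on $S\times F$ is weakly fibred if it is positive on every fibre $\{s\}\times F$ and $\omega^2\ge0$. A class is called (weakly) fibred if it contains a (weakly) fibred form.*

If $\omega$ is positive on the fibres, then $\omega\wedge\omega_S>0$. Therefore, as in Thurston's construction [Thu76], $\omega+\lambda\omega_S$ is fibred whenever $\omega$ is weakly fibred and $\lambda>0$.

Fibred classes form an open cone, and they remain fibred on products of covers. Any two covers of a surface have a common cover. It follows that virtually fibred classes form an open cone, and that a class is virtually fibred if and only if its pull-back to a given product of covers is. The property is also invariant under orientation-preserving diffeomorphisms of $S$.

Gauge theory enters only through the following theorem of Taubes [Tau95]: *on a closed symplectic $4$-manifold with $b^+>1$, the canonical class of $\omega$ satisfies $K_\omega\cdot[\omega]\ge0$.*

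**1.3. Lemma.** *If $g(S)\ge2$ and $e$ is virtually fibred, then $x(e)>-1$ and $y(e)>0$.*

*Proof.* We may assume that $e$ contains a fibred form $\omega$. The $\omega$-orthogonal complement of $TF$ projects isomorphically onto $TS$, preserving orientation. Hence $K_\omega=K$. Since $b^+=1+2g(S)g(F)>1$, Taubes's theorem gives $x\ge-1$, and the inequality is strict by openness. Clearly $y>0$. ∎

We shall need an elementary version of Gompf's fibre sum [Gom95]. Let $e_1,e_2$ be classes on $S_1\times F$ and $S_2\times F$ with the same $b$. Denote by $e_1\#e_2$ the class on $(S_1\#S_2)\times F$ with components $a_1+a_2$, $b$ and $\beta_1\oplus\beta_2$. Then
$$B(e_1\#e_2)=B(e_1)+B(e_2),\qquad \kappa_{S_1\#S_2}=\kappa_{S_1}+\kappa_{S_2}+2.$$

**1.4. Lemma.** *If $e_1$ is fibred and $e_2$ is weakly fibred, then $e_1\#e_2$ is fibred.*

*Proof.* For small $\varepsilon>0$, choose weakly fibred forms $\omega_1\in e_1-\varepsilon\sigma_{S_1}$ and $\omega_2\in e_2$. Fix points $s_i\in S_i$. By Moser's theorem, after applying diffeomorphisms of $F$ isotopic to the identity, we may assume that $\omega_i$ restricts to $b\,\omega_F$ on $\{s_i\}\times F$.

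Let $q_i:S_i\to S_i$ be a smooth map, homotopic to the identity and with nonnegative Jacobian, which collapses a disc $D_i$ to $s_i$. A radial map in a chart will do. The form $(q_i\times\mathrm{id})^*\omega_i$ is weakly fibred, is cohomologous to $\omega_i$, and equals $b\,\omega_F$ on $D_i\times F$.

Form the connected sum inside the discs $D_i$. The two forms glue to a weakly fibred form in $e_1\#e_2-\varepsilon\sigma_{S_1\#S_2}$. Now add $\varepsilon\,\omega_{S_1\#S_2}$. ∎

## 2. Concentration of area along an anti-diagonal

The following lemma is a case of the inflation procedure of Lalonde and McDuff ([Lal94], [LM96]). We give the proof because positivity on the fibres must be retained. For a smooth map $f:S\to F$, let $[\Gamma_f]$ be the class Poincaré dual to its graph. The normal bundle of the graph is $f^*TF$, so this class has
$$a=\deg f,\qquad b=1,\qquad [\Gamma_f]^2=-\kappa_F\deg f.\tag{2.1}$$

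**2.2. Lemma.** *Let $f_1,\dots,f_l:S\to F$ be smooth maps of degree $\le0$ with pairwise disjoint graphs, and let $t_1,\dots,t_l\ge0$. Then $\sum t_i[\Gamma_{f_i}]$ is a limit of fibred classes.*

*Proof.* The exponential map of a metric on $F$ identifies disjoint closed tubes around the graphs with disc bundles in $f_i^*TF$. The discs lie in the fibres $\{s\}\times F$.

Consider one tube, with radial function $r$ and Euler number $k\ge0$. Choose a unitary connection whose angular form $\theta$ has integral $1$ on each circle and satisfies $d\theta=-k\,\omega_S$. Let $h(r)\ge0$ be a smooth non-increasing function, equal to $1-r^2$ near $r=0$ and to $0$ near the boundary of the tube. The form
$$\tau=-d(h\theta)=-h'(r)\,dr\wedge\theta+k\,h(r)\,\omega_S$$
extends smoothly across the graph and is a Thom form for it. It is nonnegative on the fibres, and
$$\tau^2=-2k\,hh'\,dr\wedge\theta\wedge\omega_S\ge0.$$

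The form $r\,dr\wedge\theta$ is smooth on the closed tube and positive on the discs. So for large $N$ the form $\omega=\omega_F+N\omega_S$ satisfies $r\,dr\wedge\theta\wedge\omega>0$ on all tubes. Consequently
$$\tau\wedge\omega=-\frac{h'}{r}\;r\,dr\wedge\theta\wedge\omega+k\,h\,\omega_S\wedge\omega_F\ge0.$$
The Thom forms $\tau_i$ have disjoint supports. Hence $\sum t_i\tau_i+\delta\omega$ is fibred for every $\delta>0$. ∎

Bogomolov and Tschinkel [BT02] observed that reversing the orientation of a holomorphic fibration turns negative sections into symplectic sections of positive square. We apply this to the diagonal in genus $2$, together with a second section which carries the rest of the area and adds no volume.

**2.3. Proposition.** *Let $g(S)\ge 2$ and $t\in[0,1]$. Some class on $S\times F$ with $b>0$ and $(x,y)=(-t,t^2)$ is a limit of fibred classes.*

*Proof.* Both $S$ and $F$ cover the surface $\Sigma$ of genus $2$. As $x$ and $y$ are invariant under coverings, we may assume $S=F=\Sigma$.

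Let $\iota$ be an orientation-reversing diffeomorphism of $\Sigma$, and let $\gamma\subset\Sigma$ be a non-separating simple closed curve. Some integral cohomology class takes the value $1$ on $\gamma$, so there is a smooth retraction $\pi:\Sigma\to\gamma$. Let $R$ be a half-turn of the circle $\gamma$. The map $R\circ\pi:\Sigma\to\Sigma$ has degree $0$ and no fixed point. Hence the graphs of $\iota$ and of $f=\iota\circ R\circ\pi$ are disjoint.

By Lemma 2.2, the class
$$e_t=t\,[\Gamma_\iota]+(1-t)\,[\Gamma_f]$$
is a limit of fibred classes. By (2.1), it has $a=-t$, $b=1$ and $e_t^2=2t^2$. ∎

*Proof of Theorem 0.3.* The necessity of $K\cdot e\ne0$ is the known half of the conjecture, recalled in the introduction.

For the converse, we may change the sign of the form and exchange the factors, since neither operation affects the orientation. So assume $K\cdot e>0$ and $b>0$. The prescribed value of $x$ is then greater than $-1$. If $x>0$, take a product form.

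If $x\le0$, choose $t\in\,]-x,1]$ close to $-x$. Proposition 2.3 gives a fibred form whose invariants $(x',y')$ are close to $(-t,t^2)$, with $x'<x$. Adding a positive multiple of $\omega_S$ increases both invariants by the same amount. We obtain a fibred form with invariants $(x,\,y'+x-x')$, and the second of these is as close to $x^2$ as we wish. It remains to rescale. ∎

The last example of this section is due in substance to Kotschick and Morita.

**2.4. Proposition** (cf. [KM05], [KM07]). *On some product $S\times F$ with $g(S)\ge2$ and $g(F)=2$, there is a weakly fibred class with $x<0$ and $y=0$.*

*Proof.* The flux homomorphism $\mathrm{Symp}_0(F,\omega_F)\to V$ is surjective, and its kernel $\mathrm{Ham}(F)$ is perfect [Ban78]. Choose $\varphi,\psi$ with fluxes $u,v$ such that $u\cdot v\ne0$, and write $[\varphi,\psi]^{-1}$ as a nonempty product of commutators in $\mathrm{Ham}(F)$. This defines a homomorphism $\pi_1(S)\to\mathrm{Symp}_0(F)$ with $g(S)\ge2$.

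The associated flat bundle is smoothly trivial, because $\mathrm{Diff}_0(F)$ is contractible [EE69]. Its transverse area form is closed, positive on the fibres and of square zero, and has $b=1$. The mixed component $\beta$ of its class is the flux of the holonomy [KM05, §3]. Thus $\operatorname{tr}B=\pm u\cdot v\ne0$, and (1.1) gives $a\ne0$. Reversing the orientation of $S$ if necessary, we get $a<0$. ∎

We define $c_0=-x$ for one such class.

## 3. Changing the mixed component on finite covers

In this section $g(S)\ge2$. Let $\gamma\subset S$ be an oriented embedded multicurve with dual class $\alpha\ne0$. Cutting $S$ along $\gamma$ and gluing $n$ copies cyclically gives a covering $p$ of degree $n$. It is connected when $n$ is prime to the divisibility of $\alpha$. The preimage of $\gamma$ consists of $n$ homologous copies of $\gamma$. If $\tilde\alpha$ is dual to one of them, then
$$p^*\alpha=n\,\tilde\alpha.\tag{3.1}$$

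Let the real symplectic group $\mathrm{Sp}(H^1(S))$ act on classes $e$ through the component $\beta$, fixing $a$ and $b$.

**3.2. Lemma.** *The set $U$ of virtually fibred classes is invariant under $\mathrm{Sp}(H^1(S))$.*

*Proof.* Write $T_{\alpha,t}(\xi)=\xi+t(\alpha\cdot\xi)\alpha$. A primitive integral class $\alpha$ is dual to a simple closed curve $\gamma$. Let $p$ be the cyclic covering of degree $n$ along $\gamma$, and let $D$ be the Dehn twist, of suitable sign, about one lift of $\gamma$. By (3.1) we have $\tilde\alpha\cdot p^*\xi=\alpha\cdot\xi$, and therefore
$$D^*p^*\xi=p^*\xi+(\tilde\alpha\cdot p^*\xi)\,\tilde\alpha=p^*\,T_{\alpha,1/n}(\xi).$$
Hence $e\in U$ if and only if $T_{\alpha,1/n}\,e\in U$.

So $U$ is invariant under the group $G$ generated by the $T_{\alpha,t}$ with $\alpha$ primitive and $t\in\mathbb Q$. The closure of $G$ contains all real transvections, hence is the whole symplectic group.

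Let $e\in U$ and $g\in\mathrm{Sp}(H^1(S))$. Since $U$ is open, $g_1^{-1}g\,e\in U$ for some $g_1\in G$ close to $g$. Thus $g\,e\in U$. ∎

**3.3. Lemma.** *Let $\alpha$ be dual to a non-separating simple closed curve $\gamma\subset S$, and assume that $\beta\in\alpha^\perp\otimes V$. If $e$ is virtually fibred, then so is $e+\alpha\otimes w$ for every $w\in V$.*

*Proof.* Choose $\varepsilon>0$, covers $S'\to S$ and $F'\to F$, and a fibred form $\omega$ on $S'\times F'$ representing the pull-back of $e-\varepsilon\sigma_S$. Let $d$ be the degree of $S'\to S$. Let $\gamma'$ be the preimage of $\gamma$, and $N$ a tubular neighbourhood of $\gamma'$.

Let $\omega_0$ be an area form on $F'$ whose total area is the $\omega$-area of the fibres. By the assumption on $\beta$, the form $\omega$ has zero integral on the product of any component of $\gamma'$ with any loop in $F'$. Hence $\omega-\omega_0=d\lambda$ on $N\times F'$ for some $1$-form $\lambda$.

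Take $\chi:S'\to[0,1]$ with compact support in $N$ and equal to $1$ on a smaller tubular neighbourhood $N_0$. On each fibre, $\omega-d(\chi\lambda)$ restricts to $(1-\chi)\omega+\chi\omega_0$, which is positive. Let $\mu\ge0$ be a $2$-form on $S'$ with compact support in $N$. If $\mu$ is large enough on the support of $\chi$, then
$$\omega_1=\omega-d(\chi\lambda)+\mu$$
is fibred. Over $N_0$ it equals $\omega_0+\mu$. Put $C=\int_{S'}\mu$.

Let $\eta$ be a closed $1$-form supported in $N_0$ and dual to $\gamma'$. Let $w'$ be a closed $1$-form on $F'$ representing the pull-back of $w$. The form $\eta\wedge w'$ vanishes on the fibres, and its exterior products with $\omega_0$, with $\mu$ and with itself are zero. Hence $\omega_1+n\,\eta\wedge w'$ is fibred for every $n$. It agrees with $\omega$ outside a compact subset of $N\times F'$.

Now let $n$ be a large prime, and let $S''\to S'$ be the cyclic covering of degree $n$ along $\gamma'$. The preimage of $N$ consists of $n$ copies of $N$. Define a fibred form on $S''\times F'$ by lifting $\omega_1+n\,\eta\wedge w'$ over one copy and lifting $\omega$ everywhere else. By (3.1), its class is the pull-back of
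$$e+\alpha\otimes w-\Bigl(\varepsilon-\frac{C}{dn}\Bigr)\sigma_S.$$
The constant $C$ does not depend on $n$. For large $n$ we conclude by adding a positive multiple of an area form of the base. ∎

**3.4. Proposition.** *Let $e,e'$ be classes on $S\times F$ with the same $a$, $b$ and $B$. If one of them is virtually fibred, so is the other.*

*Proof.* Let $W$ be the image of $\beta:V^*\to H^1(S)$. Suppose that $W\cap W^\perp$ contains some $\alpha\ne0$. By Lemma 3.2 we may assume that $\alpha$ is dual to a non-separating simple closed curve. Write $W=\mathbb R\alpha\oplus W_1$ and $\beta=\alpha\otimes w+\beta_1$, with $\beta_1\in W_1\otimes V$.

Replacing $\beta$ by $\beta_1$ does not change $B$, because $\alpha$ is orthogonal to $W$. By Lemma 3.3, applied in both directions, it does not affect whether the class is virtually fibred. By induction on $\dim W$, we may thus assume that $W$ is a symplectic subspace. We do the same for the image $W'$ of $\beta'$.

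Now $\beta$ and $\beta'$ have the same kernel, namely the radical of $B$. So $\beta'=g\circ\beta$ for an isometry $g:W\to W'$. The orthogonal complements of $W$ and $W'$ are symplectic of equal dimension, so $g$ extends to an element of $\mathrm{Sp}(H^1(S))$. Lemma 3.2 finishes the proof. ∎

## 4. Numerical characterization of virtually fibred classes

Fix $F$ and normalize all classes by $b=1$. For a class $e$ on $S\times F$ with $g(S)\ge2$, put
$$P(e)=\kappa_S^{-1}\bigl(a,B(e)\bigr)\in\mathbb R\times\Lambda^2V.$$
This point is unchanged by coverings of $S$. Let $\mathcal W$ be the set of all points $P(e)$, where $S$ varies and $e$ is virtually fibred.

**4.1. Lemma.** *A class $e$ is virtually fibred if and only if $P(e)\in\mathcal W$.*

*Proof.* Suppose $P(e)=P(e')$, with $e'$ virtually fibred on $S'\times F$. Pass to covers of $S$ and $S'$ of the same genus, and identify these covers. The two pull-backs have the same $a$, $b$ and $B$, so Proposition 3.4 applies. The converse holds by definition. ∎

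**4.2. Lemma.** (i) *The set $\mathcal W$ is open.*

(ii) *Let $g(S_0)\ge1$ and $\kappa_0=\kappa_{S_0}$. Let $e_0$ be a class on $S_0\times F$ which becomes weakly fibred on some product of covers, and put $Q=(a_0,B(e_0))$. If $P\in\mathcal W$, $s>0$ and $s\kappa_0<1$, then*
$$(1-s\kappa_0)P+sQ\in\mathcal W.$$

*Proof.* (i) Write $P=P(e)$, where $e$ is a class on $S\times F$ whose pull-back to some $S\times F'$ is fibred. We may replace $S$ by a cover of large genus. The image $W$ of $\beta$ has dimension at most $\dim V$, so $W^\perp$ then contains $\dim\Lambda^2V$ mutually orthogonal symplectic planes.

Use one plane for each element $u_i\wedge u_j$ of a basis of $\Lambda^2V$. In this way every $B_1\in\Lambda^2V$ is the bivector of some $\beta_1\in W^\perp\otimes V$ of size $O(|B_1|^{1/2})$. Moreover $B(e+\beta_1)=B(e)+B_1$. We can also vary $a$ freely. Hence every $P'$ near $P$ is represented by a class on this same $S\times F$ whose pull-back to $S\times F'$ is fibred.

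(ii) We may replace $S_0$ by a cover, dividing $s$ by its degree, and replace $F'$ by a further cover. So we can assume that $e_0$ becomes weakly fibred on $S_0\times F'$.

Take $P'$ near $P$, represented as in (i). Pass to covers of $S$ and $S_0$ of degrees $n$ and $n_0$, and apply Lemma 1.4 with fibre $F'$. This gives
$$\frac{n\kappa_S\,P'+n_0\,Q}{n\kappa_S+n_0\kappa_0+2}\in\mathcal W.\tag{4.3}$$
Let $n,n_0\to\infty$ with $n_0/(n\kappa_S)\to s/(1-s\kappa_0)$. The coefficients of $P'$ and $Q$ in (4.3) tend to $1-s\kappa_0$ and $s$. The point $P'$ for which (4.3) equals $(1-s\kappa_0)P+sQ$ therefore tends to $P$. It eventually lies in the neighbourhood provided by (i), which does not depend on $n$ or $n_0$. ∎

Taking $g(S_0)\ge2$ in (ii) shows that $\mathcal W$ is convex. Taking for $S_0$ a torus gives translations which map $\mathcal W$ into itself.

**4.4. Lemma.** *We have $\mathcal W+(a_0,B_0)\subset\mathcal W$ whenever $a_0\ge0$ and $a_0+\operatorname{tr}B_0\ge0$.*

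*Proof.* Let $(\theta_1,\theta_2)$ be the coordinates on $T=\mathbb R^2/\mathbb Z^2$. Let $u,v$ be closed $1$-forms on $F$, and $\nu$ an area form of total area $1$. The closed form
$$\omega=\nu+a\,d\theta_1\wedge d\theta_2+d\theta_1\wedge u+d\theta_2\wedge v$$
on $T\times F$ has $B=[u]\wedge[v]$ and
$$\omega^2=2\,d\theta_1\wedge d\theta_2\wedge(a\nu-u\wedge v).$$
It is weakly fibred if $a\nu\ge u\wedge v$. In that case, Lemma 4.2 shows that $\mathcal W$ is stable under translation by all positive multiples of $(a,[u]\wedge[v])$. We make three choices.

(a) Let $u,v$ be Thom forms of two disjoint curves, with disjoint supports, and let $a=0$. We obtain both directions $\pm(0,[u]\wedge[v])$.

These bivectors span the kernel of $\operatorname{tr}$. Indeed, let $(u_i,v_i)$ be an integral symplectic basis of $V$. The kernel is spanned by
$$u_i\wedge u_j,\quad v_i\wedge v_j,\quad u_i\wedge v_j,\quad (u_i+u_j)\wedge(v_i-v_j)\qquad(i\ne j).$$
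In each case the two factors are orthogonal members of some integral symplectic basis. They are thus dual to disjoint curves, since the mapping class group surjects onto the integral symplectic group.

(b) Let $u,v$ be Thom forms of two curves meeting transversally in one point, chosen so that $u\wedge v\le0$. With $a=0$ we obtain a direction for which $(a,\operatorname{tr}B)=(0,1)$.

(c) Reverse one of the curves in (b), so that $u\wedge v\ge0$. Take $a=1+\varepsilon$ and $\nu=(u\wedge v+\varepsilon\omega_F)/(1+\varepsilon)$. We obtain a direction for which $(a,\operatorname{tr}B)=(1+\varepsilon,-1)$. Since $\mathcal W$ is open, it is also stable under translation in the limiting direction $\varepsilon=0$.

Every $(a_0,B_0)$ as in the statement is a nonnegative combination of these directions. ∎

*Proof of the Main Theorem.* By Lemma 4.4, $\mathcal W$ is invariant under translation by $\{0\}\times\ker\operatorname{tr}$. This subspace is the kernel of the surjective linear map
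$$(a,B)\longmapsto\kappa_F\,(a,\ a+\operatorname{tr}B).$$
By (1.1), this map sends $P(e)$ to $(x(e),y(e))$. So $\mathcal W$ is the preimage of an open convex set $\mathcal V_F\subset\mathbb R^2$. By Lemma 4.1, $e$ is virtually fibred if and only if $(x(e),y(e))\in\mathcal V_F$.

Every point of $\mathbb R^2$ equals $(x(e),y(e))$ for some class on $S\times F$. Pull-back by a covering $F'\to F$ changes neither this point nor the property of being virtually fibred. Hence $\mathcal V_{F'}=\mathcal V_F$. Since every $F$ covers the surface of genus $2$, the set $\mathcal V=\mathcal V_F$ does not depend on $F$.

Lemma 1.3 gives $\mathcal V\subset\{x>-1,\ y>0\}$, and Lemma 4.4 gives $\mathcal V+[0,+\infty[^2\subset\mathcal V$. By Propositions 2.3 and 2.4, the closure of $\mathcal V$ contains the points $(-t,t^2)$ for $0\le t\le1$, and the point $(-c_0,0)$. In particular $c_0\le1$, and $\mathcal V$ contains the open quadrants
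$$\{x>-t,\ y>t^2\}\quad(0\le t\le1),\qquad\{x>-c_0,\ y>0\}.$$

For each $x>-1$, the vertical section of $\mathcal V$ is therefore a half-line $]\rho(x),+\infty[$ with $0\le\rho(x)\le1$. The function $\rho$ is convex and non-increasing, and it vanishes for $x>-c_0$. For $x\le0$, letting $t$ decrease to $-x$ gives $\rho(x)\le x^2$. ∎

*Proof of Corollary 0.2.* After exchanging the factors we may assume $M=\kappa_Sb$. This number is positive, because $m+M=K\cdot e>0$. Since $K^2=2\kappa_S\kappa_F$, we have
$$x=\frac mM>-1,\qquad y=\frac{K^2e^2}{4M^2}>0.$$
Condition (i) says that $x>-c_0$, and condition (ii) says that $y>x^2$. In both cases $y>\rho(x)$. ∎

**4.5. Remark.** In Corollary 0.2 it suffices to cover one factor. Indeed, the arguments of Sections 3 and 4 remain valid for a fixed $F$ when only coverings of the base are allowed. The resulting convex set might depend on $F$. However, it contains the same quadrants, since the examples of Section 2 pull back from a fibre of genus $2$.

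We have not determined $\rho$. Since it is non-increasing, what remains of the virtual problem for fibred forms comes down to a single number.

**4.6. Question.** *Is $\lim_{x\to-1}\rho(x)$ equal to zero?*

If so, every class with $e^2>0$ and $K\cdot e\ne0$ on every product $S\times F$ becomes symplectic on a finite cover. If not, then on every such product there is an open set of classes, symplectic according to Li's conjecture, which contain no symplectic form that is nondegenerate on the fibres $\{s\}\times F$.
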